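\documentclass[12pt]{article}
\usepackage{geometry,amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\HH}{\mathbb{H}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Sharp saddle-point bounds for the normalizing constants\\ of small-sphere and Fisher-Bingham distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the exact range of the ratio between a Fisher-Bingham normalizing constant and its first-order saddle-point approximation. In every dimension this range is the same open interval, approximately $(0.8383,1.2175)$. We also determine the range for the small-sphere distributions of the first kind on $\mathbb{S}^{p-1}$, for every $p\ge3$; on $\mathbb{S}^2$ it is approximately $(0.9129,1.1043)$. The lower endpoints come from a noncentral chi-square variable, and the upper endpoints from the sum of a chi-square and a normal variable. For the second-order approximation used in fitting small-sphere models, the logarithmic error is at most $2/(p-1)^2$ for $p\ge5$, whatever the parameters, and this order is optimal. As a by-product we obtain the exact worst-case acceptance rate of the standard rejection sampler for the Bingham distribution.
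\end{abstract}

\textbf{Keywords}: directional data, Fisher-Bingham distribution, Gaussian quadratic form, normalizing constant, saddle-point approximation, small sphere.

\section{Introduction}

When an organ bends or twists, the directions that describe its shape move along small circles. Kim, Huckemann, Schulz and Jung (2017) introduced small-sphere distributions for such data. The likelihood of their first kind (S1), a subfamily of the Fisher-Bingham distributions, involves a normalizing constant with no closed form. Their Proposition~2, based on Kume and Wood (2005), reduces this constant to one value $g(1)$ of the density of a Gaussian quadratic form. They then replace $g(1)$ by a saddle-point approximation, without an error bound. A likelihood search may visit any part of the parameter space, so a useful bound has to be uniform in the parameters.

Kume and Wood (2005) supported the approximation by numerical work and limiting results. Numerical evaluation of the constant was developed by Kume and Sei (2018) and Chen and Tanaka (2021), among others. For the Bingham subfamily, which has no linear term, Bagyan and Richards (2023) and Wu, Zhang and Zhang (2026) gave expansions for large dimension and for large concentration, respectively. Bobkov, Naumov and Ulyanov (2020) determined the maximum of the density of a quadratic form up to absolute constants, assuming in the noncentral case that no weight dominates. The closest result to ours is that of Power (2026): a central nonnegative quadratic form with mean one has density at least $0.214\ldots$ at its mean. We know of no sharp uniform bound for the Fisher-Bingham or the S1 family.

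In this paper, we determine the unknown factor $g(1)$ up to the best possible multiplicative constants around its first-order approximation, for all Fisher-Bingham distributions. The constants depend only on the multiplicity of the smallest eigenvalue of the parameter matrix. We also bound the error of the second-order approximation of Kim et al.\ (2017), with the optimal order in the dimension, and raise Power's constant to its optimal value $(2\pi e)^{-1/2}=0.241\ldots$. Table~\ref{tab:summary} gives an overview.

\begin{table}[t]
\centering
\begin{tabular}{l|c|c}
Family & First order (sharp) & Second order\\ \hline
Fisher-Bingham, $p\ge2$ & $(0.8383,\,1.2175)$ & within $(0.70,\,1.46)$\\
S1, $p=3$ & $(0.9129,\,1.1043)$ & within $(0.83,\,1.21)$\\
S1, $p\ge5$ & $(L_{p-1},\,U_{p-1})$ & within $\exp\{\pm2/(p-1)^2\}$
\end{tabular}
\caption{Ratio of the normalizing constant to its approximation, over all parameters. Decimals are rounded; $L_k$ and $U_k$ are defined in (\ref{eq:LU}).}\label{tab:summary}
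\end{table}

Section~\ref{sec:models} recalls the models and the approximations. The bounds are stated in Section~\ref{sec:bounds} and applied in Section~\ref{sec:appl}, and Section~\ref{sec:num} evaluates the constants. All proofs are in the Appendix.

\section{Parametric models and their normalizing constants}\label{sec:models}

\subsection{Fisher-Bingham and small-sphere distributions}

For $\gamma\in\mathbb{R}^p$ and a symmetric $p\times p$ matrix $A$, the Fisher-Bingham normalizing constant is the surface integral
\[
c=c(\gamma,A)=\int_{\mathbb{S}^{p-1}}\exp\{\gamma^\top x-x^\top Ax\}\,dx .
\]
The S1 density is proportional to $\exp\{-\kappa_0(\mu_0^\top x-\nu)^2+\kappa_1\mu_1^\top x\}$, where $\mu_0,\mu_1\in\mathbb{S}^{p-1}$, $\nu=\mu_0^\top\mu_1\in(-1,1)$ and $\kappa_0,\kappa_1>0$. Its normalizing constant is
\begin{equation}\label{eq:S1}
a(\kappa_0,\kappa_1,\nu)=e^{-\kappa_0\nu^2}c(\gamma,A),\qquad \gamma=2\kappa_0\nu\mu_0+\kappa_1\mu_1,\quad A=\kappa_0\mu_0\mu_0^\top .
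\end{equation}
Here the smallest eigenvalue of $A$ has multiplicity $p-1$.

\subsection{Approximations of the first and second order}

Let $\lambda_1\le\cdots\le\lambda_p$ be the eigenvalues of $A$, and let $\gamma_j$ be the coordinates of $\gamma$ in a corresponding orthonormal eigenbasis. For $t<\lambda_1$ put
\[
\Phi(t)=\sum_{j=1}^p\left\{\frac12\log\frac{\pi}{\lambda_j-t}+\frac{\gamma_j^2}{4(\lambda_j-t)}\right\},
\]
and let $g_t$ be the density of $\|Y\|^2$ for $Y\sim N_p(\frac12(A-tI_p)^{-1}\gamma,\frac12(A-tI_p)^{-1})$. Polar coordinates give
\begin{equation}\label{eq:KW}
c=2e^{\Phi(t)-t}g_t(1).
\end{equation}
With (\ref{eq:S1}) and $t=-h$, this is Proposition~2 of Kim et al.\ (2017). Let $\hat t$ solve $\Phi'(\hat t)=1$. The approximations of Kume and Wood (2005) that we study are
\[
\hat c_1=\frac{2e^{\Phi(\hat t)-\hat t}}{\{2\pi\Phi''(\hat t)\}^{1/2}},\qquad \hat c_2=\hat c_1e^T,\qquad
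T=\frac{\Phi^{(4)}(\hat t)}{8\Phi''(\hat t)^2}-\frac{5\Phi'''(\hat t)^2}{24\Phi''(\hat t)^3}.
\]
Kim et al.\ (2017) use $\hat a=e^{-\kappa_0\nu^2}\hat c_2$, so that $a/\hat a=c/\hat c_2$.

\section{Uniform error bounds}\label{sec:bounds}

Throughout, $1\le k<p$, and \emph{the smallest eigenvalue of $A$ has multiplicity at least $k$}. The choice $k=1$ imposes no restriction, and $k=p-1$ covers the S1. We write $\alpha=k/2$.

\subsection{The first-order approximation}

Let $f_{k,d}$ be the chi-square density with $k$ degrees of freedom and noncentrality $d$. Define
\begin{equation}\label{eq:LU}
\begin{split}
L_k&=\min_{d\ge0}\ \{4\pi(k+2d)\}^{1/2}f_{k,d}(k+d),\\
U_k&=\max_{v>0}\ (1+2k/v)^{1/2}\,E\exp\{-(\chi^2_k-k)^2/(2v)\}.
\end{split}
\end{equation}
The proof shows that both extrema are attained.

\begin{thm}\label{thm:first}
For all $\gamma$ and $A$ as above,
\[
L_k<c/\hat c_1<U_k .
\]
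For each pair $k<p$, the ratio takes every value in $(L_k,U_k)$. For $k=p-1$, it does so within the S1 family.
\end{thm}

Without a linear term, the best lower constant is the ratio in Stirling's formula,
\[
B_k=\sqrt{2\pi}\,\alpha^{\alpha-1/2}e^{-\alpha}/\Gamma(\alpha),\qquad B_1=\sqrt{2/e}=0.857\ldots .
\]

\begin{prop}\label{prop:bingham}
If $\gamma=0$, then $c/\hat c_1\ge B_k$. This constant is best possible for each pair $k<p$.
\end{prop}

\subsection{The second-order approximation}

\begin{thm}\label{thm:second}
\begin{itemize}
\item[(i)] For all $\gamma$ and $A$ as above, $|T|\le9/(50k)$, and this is sharp on both sides. In particular,
$L_ke^{-9/(50k)}<c/\hat c_2<U_ke^{9/(50k)}$.
\item[(ii)] If $k\ge4$, then $|\log(c/\hat c_2)|\le2/k^2$.
\item[(iii)] With the extrema taken over the S1 family in dimension $p=k+1$,
\[
\liminf_{k\to\infty}k^2\sup\log\frac{c}{\hat c_2}\ge\frac{135}{1024},\qquad
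\limsup_{k\to\infty}k^2\inf\log\frac{c}{\hat c_2}\le-\frac{40}{729}.
\]
\end{itemize}
\end{thm}

By (i) and (ii), $L_k=1-9/(50k)+O(k^{-2})$ and $U_k=1+9/(50k)+O(k^{-2})$. For the S1, the factor $e^T$ therefore lowers the worst-case error from exact order $p^{-1}$ to exact order $p^{-2}$.

\begin{remark}
The bounds on $c/\hat c_2$ are less complete than those on $c/\hat c_1$. Part (iii) shows that the order in (ii) is optimal, but we have not determined the best constants for $\hat c_2$.
\end{remark}

\begin{remark}
Reducing extremal problems for weighted sums of gamma variables by stationarity conditions is an idea used by Sz\'ekely and Bakirov (2003). For exponential variables, in work on sections of the simplex, Ambrus and G\'argy\'an (2026) derived a critical-point equation analogous to (\ref{eq:stat}) below and computed second derivatives at critical points. In the same setting Tang (2024) proved an analogue of Proposition~\ref{prop:bingham} by moving the contour of integration. The substitution in Lemma~\ref{lem:sub} is the one behind the non-normal-based saddle-point approximations of Wood, Booth and Butler (1993). What we add are the identities of Lemma~\ref{lem:stat}, which allow noncentral terms, and the fact that this substitution is a Pick function.
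\end{remark}

\section{Estimation and random data generation}\label{sec:appl}

\paragraph{Approximate maximum likelihood.}
Consider any $n$ observations on $\mathbb{S}^{p-1}$, $p\ge5$. By Theorem~\ref{thm:second}(ii), replacing $a$ by $\hat a$ changes the S1 log-likelihood by at most $2n/(p-1)^2$ at every parameter. Hence a maximizer of the approximate likelihood has true log-likelihood within $4n/(p-1)^2$ of the supremum. Likewise, every likelihood ratio statistic changes by at most $8n/(p-1)^2$. No compactness of the parameter set is needed.

\paragraph{Rejection sampling.}
Power (2026) showed that the tuned Bingham sampler of Kent, Ganeiber and Mardia (2018) has acceptance probability $\Gamma(p/2)(2e/p)^{p/2}g_{\hat t}(1)$, and bounded this below by $0.759/\sqrt p$. For $\gamma=0$ we have $\Phi''(\hat t)\le2\Phi'(\hat t)^2=2$. Proposition~\ref{prop:bingham} thus gives $g_{\hat t}(1)\ge(2\pi e)^{-1/2}$, and this value is approached as $\lambda_2-\lambda_1\to\infty$. The infimum of the acceptance probability is therefore exactly
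\[
\Gamma(p/2)(2e/p)^{p/2}(2\pi e)^{-1/2},
\]
which is Power's upper bound for it.

\section{Numerical values}\label{sec:num}

The constants (\ref{eq:LU}) can be found by local optimization in one variable.

\begin{prop}\label{prop:unique}
In (\ref{eq:LU}), the function of $d$ has exactly one local minimum on $(0,\infty)$, and the function of $v$ has exactly one local maximum.
\end{prop}

For instance, with $Z$ standard normal and $I_0$ the modified Bessel function,
\begin{align*}
L_1&=\min_{d>0}\ \{(2+4d)/(1+d)\}^{1/2}e^{-d-1/2}\cosh\sqrt{d(1+d)}\approx0.8383,\\
L_2&=\min_{d>0}\ \{2\pi(1+d)\}^{1/2}e^{-1-d}I_0\big(\sqrt{d(2+d)}\big)\approx0.9129,\\
U_2&=\max_{y>0}\ \{2\pi(1+y^2)\}^{1/2}e^{y^2/2-1}\Pr(Z\le1/y-y)\approx1.1043,
\end{align*}
and numerical quadrature gives $U_1\approx1.2175$. These decimal evaluations are not used in the proofs.

\section*{References}
{\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}
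Ambrus, G. and G\'argy\'an, B. (2026). Minimal central slices of the regular simplex. arXiv:2609.12714.

Bagyan, A. and Richards, D. (2023). Complete asymptotic expansions and the high-dimensional Bingham distributions. arXiv:2303.10290.

Bobkov, S. G., Naumov, A. A. and Ulyanov, V. V. (2020). Two-sided inequalities for the density function's maximum of weighted sum of chi-square variables. arXiv:2012.10747.

Chen, Y. and Tanaka, K. (2021). Maximum likelihood estimation of the Fisher-Bingham distribution via efficient calculation of its normalizing constant. \emph{Stat. Comput.} 31.

Donoghue, W. F. (1974). \emph{Monotone Matrix Functions and Analytic Continuation}. Springer.

Feller, W. (1971). \emph{An Introduction to Probability Theory and Its Applications}, Vol.~II, 2nd ed. Wiley.

Kent, J. T., Ganeiber, A. M. and Mardia, K. V. (2018). A new unified approach for the simulation of a wide class of directional distributions. \emph{J. Comput. Graph. Statist.} 27, 291--301.

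Kim, B., Huckemann, S., Schulz, J. and Jung, S. (2017). Small sphere distributions for directional data with application to medical imaging. arXiv:1705.10013.

Kume, A. and Sei, T. (2018). On the exact maximum likelihood inference of Fisher-Bingham distributions using an adjusted holonomic gradient method. \emph{Stat. Comput.} 28, 835--847.

Kume, A. and Wood, A. T. A. (2005). Saddlepoint approximations for the Bingham and Fisher-Bingham normalising constants. \emph{Biometrika} 92, 465--476.

Power, S. (2026). A complexity bound for the Kent-Ganeiber-Mardia sampler for the Bingham distribution. arXiv:2608.20475.

Sz\'ekely, G. J. and Bakirov, N. K. (2003). Extremal probabilities for Gaussian quadratic forms. \emph{Probab. Theory Related Fields} 126, 184--202.

Tang, C. (2024). Simplex slicing: an asymptotically-sharp lower bound. \emph{Adv. Math.} 451.

Wood, A. T. A., Booth, J. G. and Butler, R. W. (1993). Saddlepoint approximations to the CDF of some statistics with nonnormal limit distributions. \emph{J. Amer. Statist. Assoc.} 88, 680--686.

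Wu, D., Zhang, L. and Zhang, P. (2026). Uniform asymptotics and entropy structure of the Bingham distribution in arbitrary dimensions. arXiv:2609.07121.\par}

\appendix
\section*{Appendix}

We first write $c/\hat c_1$ as a functional of a measure. Three technical lemmas follow, and then the proofs of the results above.

\subsection*{A.1\quad The ratio as a functional of a measure}

Put $\phi_t(s)=1/(1-ts)$ and $G(s)=-\log(1-s)-s$. Let $\Lambda$ be the path along the two rays from $e^{-i\pi/3}\infty$ through $0$ to $e^{i\pi/3}\infty$. For a compactly supported measure $\rho$ on $[0,\infty)$ with finite mass $V>0$, define
\[
K(s)=\frac12\int s^2\phi_t(s)\,\rho(dt),\qquad R(\rho)=\frac{\sqrt{2\pi V}}{2\pi i}\int_\Lambda e^{K(s)}ds .
\]
For $s\in\Lambda$ with $|s|=r$, we have $|\phi_t(s)|\le2/\sqrt3$ and
\[
\re\{s^2\phi_t(s)\}=-\frac{r^2(1+tr)}{2(1-tr+t^2r^2)}\le-\frac{r^2}{2(1+tr)} .
\]
So $e^K$ decays exponentially on $\Lambda$, uniformly when the supports are bounded and $V$ is bounded below. This justifies the differentiations and integrations by parts below. It also makes the real-valued functional $R$ continuous under weak convergence with bounded supports. Rescaling $K(s)$ to $K(\lambda s)$, $\lambda>0$, does not change $R$.

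Let $\ell_w$ be the measure $t\,dt$ on $[0,w]$, and let $\delta_w$ be the unit mass at $w$. Denote by $\mathcal{C}$ the class of nonzero measures
\begin{equation}\label{eq:class}
\rho=\sum_{j=1}^p(\ell_{w_j}+b_j\delta_{w_j}),\qquad w_1=\cdots=w_k\ge w_j\ge0,\quad b_j\ge0 .
\end{equation}
For these, $K(s)=\frac12\sum_j\{G(w_js)+b_js^2\phi_{w_j}(s)\}$ is the cumulant generating function of
\[
X=\sum_j\big\{w_j(Z_j^2-1)/2+\sqrt{b_j}\,Z_j\big\},
\]
where the $Z_j$ are independent standard normal. This variable has mean $0$, variance $V$, and a density $f_X$ that is continuous and positive at $0$. We claim that
\begin{equation}\label{eq:density}
R(\rho)=\sqrt{2\pi V}f_X(0).
\end{equation}
Indeed, add an independent $N(0,\tau)$ variable and apply Fourier inversion. Since $\re(s^2\phi_t)\le0$ and $\re s^2\le-|s|^2/2$ for $\pi/3\le|\arg s|\le\pi/2$, the imaginary axis can be moved to $\Lambda$. Then let $\tau\downarrow0$.

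Take $w_j=1/(\lambda_j-\hat t)$ and $b_j=\gamma_j^2w_j^3/2$. Then $X$ has the law of $\|Y\|^2-1$ at $t=\hat t$, and (\ref{eq:KW}) gives
\[
c/\hat c_1=R(\rho).
\]
Call $\rho\in\mathcal{C}$ \emph{proper} if all $w_j>0$. Every proper $\rho$ arises in this way after rescaling: arrange $\sum_j(w_j+b_j/w_j)=2$ and take $\lambda_j=1/w_j$, so that $\hat t=0$. Proper measures are dense in $\mathcal{C}$.

For $k=p-1$, the rescaled S1 measures are dense as well. Indeed, adding a multiple of $I_p$ to $A$ does not change $\rho$. In (\ref{eq:S1}), the component of $\gamma$ orthogonal to $\mu_0$ has length $q=\kappa_1\sqrt{1-\nu^2}$. For any fixed $\kappa_0,q>0$, the remaining component $2\kappa_0\nu+q\nu/\sqrt{1-\nu^2}$ takes every real value.

\subsection*{A.2\quad Technical lemmas}

When $R(\rho)>0$, write $\la r\ra=\int_\Lambda re^K\,ds/\int_\Lambda e^K\,ds$. Let $r_j$ be the coefficient of $s^j$ in the Taylor series of $r$ at $0$. When $V=1$, put
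\[
H(t)=1+\la s^2\phi_t\ra,\qquad t\ge0 ,
\]
which is a smooth function of $t$.

\begin{lem}\label{lem:pert}
Fix $\rho$ with $V=1$ and $R(\rho)>0$. Let $\tilde\rho$ be supported in a fixed bounded interval and have $K+\psi$ in place of $K$, where $|\psi(s)|\le\epsilon|s|^2(1+|s|)$ on $\Lambda$. As $\epsilon\to0$,
\begin{equation}\label{eq:var1}
\log\{R(\tilde\rho)/R(\rho)\}=\frac12\int H\,d(\tilde\rho-\rho)+O(\epsilon^2).
\end{equation}
If the integral vanishes, then
\begin{equation}\label{eq:var2}
\log\{R(\tilde\rho)/R(\rho)\}=\tfrac12Q(\psi)+O(\epsilon^3),\qquad Q(\psi)=\la\psi^2\ra-3\psi_2^2 .
\end{equation}
\end{lem}

\begin{proof}
The mass of $\tilde\rho$ is $1+2\psi_2$. The difference between $e^{K+\psi}$ and $e^K(1+\psi+\psi^2/2)$ is at most $|\psi|^3\max(|e^K|,|e^{K+\psi}|)$ in modulus. So the left side equals
\[
\la\psi\ra+\psi_2+\tfrac12\{\la\psi^2\ra-\la\psi\ra^2\}-\psi_2^2+O(\epsilon^3).
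\]
Both assertions follow from $\la\psi\ra+\psi_2=\frac12\int H\,d(\tilde\rho-\rho)$.
\end{proof}

Since $\partial_t(s^2\phi_t)=s^3\phi_t^2$, moving a mass $\omega$ by a distance at most $\eta$ is a perturbation with $\epsilon=O(\omega\eta)$.

Next, group equal locations and consider
\begin{equation}\label{eq:grouped}
\rho=\tau\delta_0+\sum_{w\in W}(n_w\ell_w+b_w\delta_w),\qquad V=1,\quad R(\rho)>0 .
\end{equation}
Here $W\subset(0,\infty)$ is finite and nonempty, $\tau,n_w,b_w\ge0$ and $n_w+b_w>0$. Then
\begin{equation}\label{eq:Kprime}
K'(s)=\tau s-\zeta+\sum_{w\in W}\Big\{\frac{n_ww}{2}\phi_w+\frac{b_w}{2w}\phi_w^2\Big\},\qquad
\zeta=\sum_{w\in W}\Big\{\frac{n_ww}2+\frac{b_w}{2w}\Big\}>0 .
\end{equation}
Put $\beta=K'''(0)=3\int t\,\rho(dt)>0$. The derivatives of $2\log R$ with respect to $\tau$, $b_w$ and $w$ are $H(0)$, $H(w)$ and $n_wwH(w)+b_wH'(w)$. Call $\rho$ \emph{stationary} if the derivatives with respect to those of these variables that are positive all vanish. Equivalently,
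\begin{equation}\label{eq:stat}
\tau H(0)=0,\qquad H(w)=0,\quad b_wH'(w)=0\qquad(w\in W).
\end{equation}

Let $\mathcal{N}$ be the space of real rational functions with the following two properties. Their finite poles lie among the points $1/w$, $w\in W$, and have order at most one if $b_w=0$ and at most two otherwise. At infinity they are $O(s)$ if $\tau=0$ and $O(s^2)$ otherwise. We write $\equiv$ for equality modulo $\mathcal{N}$, and define
\[
\Ec(r)=\la r\ra-r_0-\beta r_1/2+r_2 .
\]
Note that $\Ec(r)=\la r\ra$ whenever $r=O(s^3)$ at $0$.

\begin{lem}\label{lem:stat}
Let $\rho$ be stationary. Then $\Ec$ vanishes on $\mathcal{N}$. Moreover, $\Ec(s^2)=H(0)$, $\Ec(s^3)=H'(0)$, and $\Ec(\phi_w^2)=w^3H'(w)$ for $w\in W$. Finally, for $w\in W$:
\begin{itemize}
\item[(a)] if $b_w=0$, then $(1+n_w/2)w^2H'(w)=3w-\beta$;
\item[(b)] if $b_w>0$, then $b_wwH''(w)=4(3w-\beta)$;
\item[(c)] if $\tau=0$, then $H(0)=\beta/\zeta>0$;
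\item[(d)] if $\tau>0$, then $H'(0)=-\beta/\tau<0$.
\end{itemize}
\end{lem}

\begin{proof}
We have $\Ec(1)=0$ and $\Ec(s^2\phi_t)=H(t)$, which gives $\Ec(s^2)$ and $\Ec(s^3)$. From $\phi_t=1+ts+t^2s^2\phi_t$, $\phi_t^2=\partial_t(t\phi_t)$ and $\phi_t^3=\frac12\partial_t^2(t^2\phi_t)$ we get
\[
\Ec(\phi_t)=t\Ec(s)+t^2H,\quad \Ec(\phi_t^2)=2t\Ec(s)+(t^3H)',\quad \Ec(\phi_t^3)=3t\Ec(s)+\tfrac12(t^4H)''.
\]
For rational $r$ without poles on $\Lambda$, integration by parts gives $\la K'r+r'\ra=0$. Since $K'=s+\beta s^2/2+O(s^3)$, this means
\begin{equation}\label{eq:parts}
\Ec(K'r+r')=3r_3-\beta r_2 .
\end{equation}
For $r=1$, equations (\ref{eq:Kprime}) and (\ref{eq:stat}) yield $0=\Ec(K')=V\Ec(s)$. Thus $\Ec(s)=0$. The value of $\Ec(\phi_w^2)$ follows, and partial fractions show that $\Ec$ vanishes on $\mathcal{N}$.

For $r=\phi_w$, the right side of (\ref{eq:parts}) is $w^2(3w-\beta)$. On the left, $K'r+r'\equiv(1+n_w/2)w\phi_w^2$ if $b_w=0$, and $K'r+r'\equiv b_w\phi_w^3/(2w)$ otherwise. This gives (a) and (b). For $r=s^2$, the right side is $-\beta$. On the left, $K'r+r'\equiv-\zeta s^2$ if $\tau=0$, and $K'r+r'\equiv\tau s^3$ otherwise. This gives (c) and (d).
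\end{proof}

Let $\HH$ be the upper half-plane. We use the following form of the Nevanlinna representation of Pick functions (Donoghue, 1974, Ch.~II). If $F$ is holomorphic on $\mathbb{C}\setminus[1,\infty)$, real on $(-\infty,1)$, maps $\HH$ into $\HH$ and vanishes at $0$, then
\begin{equation}\label{eq:pick}
F(z)=F'(0)\int z\phi_t(z)\,P(dt)
\end{equation}
for a probability measure $P$ on $[0,1]$.

\begin{lem}\label{lem:sub}
Let $\rho\in\mathcal{C}$ be proper, with $w_1=1$. There is a function $\sigma$ satisfying the hypotheses of (\ref{eq:pick}) such that $K(\sigma(z))=\alpha G(z)$. Moreover,
\begin{equation}\label{eq:sub}
R(\rho)=B_k\,\la\sigma'\ra_*/\sigma'(0),
\end{equation}
where $\la\cdot\ra_*$ is the average $\la\cdot\ra$ formed with $\alpha G$ in place of $K$.
\end{lem}

\begin{proof}
Let $\Omega=\{v:\im v<\pi\alpha\}\setminus[0,\infty)$, which is simply connected, and let $\mathcal{O}=\{s\in\HH:K(s)\in\Omega\}$.

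\emph{Step 1: $K'$ has no zero in $\mathcal{O}$.} Write $\rho=k\ell_1+\rho'$, where $\rho'$ is a nonnegative measure on $[0,1]$. Then $K=\alpha G+\int h_t\,\rho'(dt)$ with $h_t=s^2\phi_t/2$. For $s=x+iy\in\HH$ and $t\in[0,1]$, direct calculation gives
\[
\im h_t-y\re h_t'=ty^3|\phi_t|^4,\qquad \im h_t'=y(1-tx)|\phi_t|^4\ge-y(x-1)t|\phi_t|^4 .
\]
Suppose $K'(s)=0$, and put $J=\int t|\phi_t|^4\rho'(dt)$. From $\im K'=0$ we obtain $\alpha/|s-1|^2\le(x-1)J$. Hence $s=1+re^{i\theta}$ with $0<\theta<\pi/2$, and $J\ge\alpha/(r^3\cos\theta)$. Therefore
\[
\im K=\im K-y\re K'=\alpha(\pi-\theta+\sin\theta\cos\theta)+y^3J\ge\alpha(\pi-\theta+\tan\theta)>\pi\alpha ,
\]
so $s\notin\mathcal{O}$.

\emph{Step 2: $K:\mathcal{O}\to\Omega$ is a covering.} We have
\begin{equation}\label{eq:Kexplicit}
K(s)=-\zeta s+\sum_j\Big\{-\frac12\log(1-w_js)+\frac{b_j}{2w_j^2}(\phi_{w_j}-1)\Big\}.
\end{equation}
Let $s\in\HH$ tend to a boundary point. At $\infty$ and at the points $1/w_j$, we have $|K|\to\infty$. On $(-\infty,1)$ the limit lies in $[0,\infty)$. At all other points its imaginary part is at least $\pi\alpha$. So preimages of compact subsets of $\Omega$ are compact. With Step~1, $K$ is a covering, and it maps each component of $\mathcal{O}$ biholomorphically onto $\Omega$.

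\emph{Step 3: construction of $\sigma$.} First, $\alpha G(\HH)\subset\Omega$. Indeed, with $\varphi=-\arg(1-z)\in(0,\pi)$ we have $\im G=\varphi-\im z<\pi$. If $\im G=0$, then $\re G=-\log(\varphi/\sin\varphi)-1+\varphi\cot\varphi<0$.

On $(-\infty,1)$, both $K$ and $\alpha G$ have positive second derivative, attain the minimum $0$ at $0$, and diverge at both ends. Matching their signed square roots gives a real-analytic bijection $\sigma$ of this interval with $\sigma(0)=0$, $\sigma'>0$ and $K\circ\sigma=\alpha G$. It extends holomorphically to a neighborhood of the interval whose upper half is connected and is mapped into $\HH$, hence into one component of $\mathcal{O}$. With the inverse of $K$ on that component, $K^{-1}\circ(\alpha G)$ extends $\sigma$ to a self-map of $\HH$. Reflection extends it to the lower half-plane.

\emph{Step 4: the integral.} By (\ref{eq:Kexplicit}), $\im K(s)\ge-\zeta\im s$ on $\HH$. Along the upper ray of $\Lambda$ we have $\im G(z)\to-\infty$, so $\sigma(z)\to\infty$. Since $K(s)\sim-\zeta s$ at infinity, $\sigma(z)\sim\alpha z/\zeta$ there. By Cauchy's theorem the integrals of $e^K$ over $\Lambda$ and $\sigma(\Lambda)$ agree, that is, $\int_\Lambda e^Kds=\int_\Lambda e^{\alpha G}\sigma'\,dz$. Finally, $\sigma'(0)=(\alpha/V)^{1/2}$, and $R(k\ell_1)=B_k$ by (\ref{eq:density}). This proves (\ref{eq:sub}).
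\end{proof}

\subsection*{A.3\quad Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{thm:first}]
\emph{Lower bound.} The parameters in (\ref{eq:class}) with $V=1$ form a compact set. By scale invariance, $R$ has a minimizer $\rho$ over $\mathcal{C}$ with $V=1$. It is not $\delta_0$, because $R(k\ell_1)=B_k<1=R(\delta_0)$. Write it as in (\ref{eq:grouped}); it is stationary. Let $w=\max W$. Since $n_w\ge k>0$, we have $\beta<3w$.

First we show that $H'(x)\le0$ for every $x\in W$. If $b_x>0$, this follows from (\ref{eq:stat}). If $b_x=0$, replace $n_x\ell_x$ by $n_x\ell_{x-\eta}$ and put the removed mass into an atom at $x-\eta$. For small $\eta>0$ the result lies in $\mathcal{C}$, and by (\ref{eq:var1}) the change in $\log R$ is
\[
\frac{n_x}2\int_{x-\eta}^xt\{H(x-\eta)-H(t)\}\,dt+O(\eta^4)=-\frac{n_xx}{4}H'(x)\eta^2+O(\eta^3).
\]
Minimality gives $H'(x)\le0$. Lemma~\ref{lem:stat}(a) now forces $b_w>0$.

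Suppose $\tau>0$. Increasing $b_w$ perturbs $K$ in the direction $\psi=s^2\phi_w$, with zero first variation. Here $\psi^2\in\mathcal{N}$, so $Q(\psi)=-3$. By (\ref{eq:var2}) this contradicts minimality. Hence $\tau=0$.

Suppose that $W$ contains a point $x<w$. The direction
\[
\psi=-s^2\phi_w\phi_x=s^2(x\phi_x-w\phi_w)/(w-x)
\]
increases $b_x$ and decreases $b_w$. It is therefore admissible, and its first variation is zero. Since $\psi$ is bounded at infinity and $b_w>0$, we have $\psi^2\equiv C\phi_x^2$ with $C>0$. Thus $Q(\psi)=Cx^3H'(x)-3<0$, again a contradiction. Hence $W=\{w\}$.

Suppose $n_w>k$. Replace one copy of $\ell_w$ by $\ell_{w-\eta}$, and add the removed mass to $b_w$. We have $H(w)=H'(w)=0<H''(w)$ by Lemma~\ref{lem:stat}(b). So $\log R$ changes by
\[
-\frac12\int_{w-\eta}^wtH(t)\,dt+O(\eta^4)=-\frac{w}{12}H''(w)\eta^3+O(\eta^4)<0 ,
\]
which is impossible.

Every minimizer is therefore of the form $k\ell_w+b\delta_w$ with $b>0$. Its $X$ is a centered and scaled noncentral $\chi_k^2$ variable, so the minimum is $L_k$ by (\ref{eq:density}). As $k<p$, no proper measure is a minimizer.

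\emph{Upper bound.} For $n\ge1$, let $\mathcal{D}_n$ be the class of nonzero measures
\[
k\ell_w+b\delta_w+\tau\delta_0+\sum_{i=1}^n\omega_i\delta_{t_i},\qquad 0\le t_i\le w,\quad b,\tau,\omega_i\ge0 .
\]
Again $R$ has a maximizer $\rho$ with $V=1$. At $\delta_0$ we have $H(t)=3t^2+O(t^3)$. So (\ref{eq:var1}), with $\epsilon=O(w^3)$, gives
\[
\log R\big(k\ell_w+(1-kw^2/2)\delta_0\big)=3kw^4/8+O(w^5)>0
\]
for small $w>0$. Thus the maximizer has $R(\rho)>1$ and $w>0$. Written as in (\ref{eq:grouped}), it is stationary, and $\beta<3w$. By (\ref{eq:stat}) and Lemma~\ref{lem:stat}(a), $H'(w)\ge0$.

Suppose that $W$ contains a point $x<w$; then $b_x>0$. Moving mass from $x$ to $w$ is the admissible direction $\psi=s^2(\phi_w-\phi_x)$, with zero first variation. It has $\psi_2=0$, and $\psi\sim qs$ at infinity with $q=1/x-1/w>0$. So $\psi^2\equiv w^{-4}\phi_w^2+q^2s^2$, and
\[
Q(\psi)=H'(w)/w+q^2H(0).
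\]
If $\tau=0$, this is positive by Lemma~\ref{lem:stat}(c), which contradicts maximality. If $\tau>0$, then $Q(\psi)\ge0$, and $\psi-\eta s^2$ is also admissible with zero first variation. Since $s^2\psi\equiv qs^3$, Lemma~\ref{lem:stat}(d) gives
\[
Q(\psi-\eta s^2)=Q(\psi)+2\eta q\beta/\tau+O(\eta^2)>0
\]
for small $\eta>0$. This too contradicts maximality, so $W=\{w\}$.

None of the $n$ free atoms is now in use, so mass may be added anywhere in $[0,w]$. Hence $H\le0$ on $[0,w]$. Lemma~\ref{lem:stat}(c) excludes $\tau=0$. Lemma~\ref{lem:stat}(b) excludes $b_w>0$, because $H(w)=H'(w)=0<H''(w)$ would make $H$ positive just below $w$. Therefore $\rho=k\ell_w+\tau\delta_0$ with $w,\tau>0$. By (\ref{eq:density}), the maximum over $\mathcal{D}_n$ is $U_k$ for every $n$.

Finitely supported measures are weakly dense, so $R(k\ell_w+\rho')\le U_k$ for every finite measure $\rho'$ on $[0,w]$. This covers $\mathcal{C}$. If a proper $\rho$ attained $U_k$, it would be stationary after rescaling, with $\tau=0$. Lemma~\ref{lem:stat}(c) would then give $R(\rho+\epsilon\delta_0)>U_k$ for small $\epsilon>0$, which is impossible.

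\emph{The range.} Both extremal measures lie in $\mathcal{C}$, because $p>k$. They are limits of proper measures, and of rescaled S1 measures when $k=p-1$. The parameter sets are connected and $R$ is continuous, so every value in $(L_k,U_k)$ occurs.
\end{proof}

For the next two proofs, let $\rho$ be proper with $w_1=1$, take $\sigma$ from Lemma~\ref{lem:sub}, and set $M_n(t)=\la\phi_t^n\ra_*$ for $t\in[0,1]$. Let $f_\alpha$ be the gamma density with shape $\alpha$ and unit scale, and let $\xi_n$ have density $f_n$. The argument for (\ref{eq:density}) gives $M_n(t)=Ef_\alpha(\alpha-t\xi_n)/f_\alpha(\alpha)\ge0$. For $\alpha\ge2$ it follows that
\begin{equation}\label{eq:Mbound}
0\le M_n(t)\le f_\alpha(\alpha-1)/f_\alpha(\alpha)=e(1-1/\alpha)^{\alpha-1}\le e/2 .
\end{equation}
Integrating the derivative of $(1-z)\phi_t^ne^{\alpha G}$ over $\Lambda$ gives, with $M_0=1$,
\begin{equation}\label{eq:rec}
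\alpha(M_n-M_{n-1})=t\{(1-n)M_n+n(1-t)M_{n+1}\},\qquad n\ge1 .
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:bingham}]
When all $b_j=0$, both $K'$ and $G'$ map $\HH$ into $\HH$. The function $F(z)=z\sigma'(z)=\alpha zG'(z)/K'(\sigma(z))$ then has the bounded harmonic argument
\[
\arg z+\arg G'(z)-\arg K'(\sigma(z)),\qquad z\in\HH,
\]
where each of the three arguments lies in $(0,\pi)$. Its boundary value is $\pi$ on $(-\infty,0)$ and $0$ on $(0,1)$, and its limit points on $(1,\infty)$ lie in $[0,\pi]$. The maximum principle for bounded harmonic functions allows finitely many exceptional boundary points, so $F(\HH)\subset\HH$. By (\ref{eq:pick}), $\sigma'/\sigma'(0)$ is a probability mixture of the $\phi_t$. By (\ref{eq:sub}) and (\ref{eq:rec}), $R(\rho)/B_k$ is then a mixture of the values $M_1=1+t(1-t)M_2/\alpha\ge1$. Letting $w_j\to0$ for $j>k$ shows sharpness.
\end{proof}

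\begin{proof}[Proof of Theorem~\ref{thm:second}]
Put $u=\alpha/V\in(0,1]$ and $m_j=V^{-1}\int t^j\rho(dt)$. Then
\[
K(s)=\tfrac12Vs^2(1+m_1s+m_2s^2+\cdots),\qquad \alpha T=u\big(\tfrac32m_2-\tfrac{15}8m_1^2\big).
\]

(i) Since $\rho-k\ell_1$ is a nonnegative measure on $[0,1]$,
\[
m_1=\tfrac23u+(1-u)x,\qquad m_2=\tfrac12u+(1-u)y,\qquad 0\le x^2\le y\le x\le1 .
\]
From $y\le x$ we get $m_2\le m_1-u/6$. As $\frac32m_1-\frac{15}8m_1^2\le\frac3{10}$, it follows that $\alpha T\le u(\frac3{10}-\frac u4)\le\frac9{100}$.

For the lower bound, put $y=x^2$. The derivative of $\alpha T$ in $x$ is then $u(1-u)(3x-\frac{15}4m_1)$, which is affine in $x$. For $u\le3/5$ it is nonpositive at $x=0$ and $x=1$, so the minimum is at $x=1$. For $u\ge3/5$ the function is convex, with minimum at $x=10u/(15u-3)$. The respective minimal values are
\[
-\frac9{100}+\frac5{24}\Big(u-\frac35\Big)^2\Big(\frac65-u\Big)\qquad\text{and}\qquad-\frac9{100}+\frac{(5u-3)^3}{300(5u-1)} .
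\]
Hence $|\alpha T|\le9/100$. The two extremes are attained in $\mathcal{C}$ at $u=3/5$, with $\rho-k\ell_1$ concentrated at $0$ and at $1$, respectively. The bound on $c/\hat c_2$ follows from Theorem~\ref{thm:first}.

(ii) Let $P$ represent $\sigma$ in (\ref{eq:pick}), and let $P_j$ be its moments. Then $\sigma(z)=\sqrt u\,(z+P_1z^2+P_2z^3+\cdots)$. Comparing coefficients in $K\circ\sigma=\alpha G$ gives
\[
2P_1+\sqrt u\,m_1=\tfrac23,\qquad 2P_2+P_1^2+3\sqrt u\,m_1P_1+um_2=\tfrac12 .
\]
Consequently $P_1\le1/3$, and
\[
D:=T+\frac1{12\alpha}=\frac{2P_1-3P_2}{\alpha}.
\]
Since $\sigma'=\sqrt u\int\phi_t^2\,P(dt)$, equation (\ref{eq:sub}) reads $R=B_k\int M_2\,dP$. Summing (\ref{eq:rec}) gives
\begin{align*}
\alpha(M_2-1)&=-t^2M_2+2t(1-t)M_3,\\
\alpha(M_3-1)&=-t^2M_2-2t^2M_3+3t(1-t)M_4 .
\end{align*}
Substituting both identities into the right side of the first, we obtain
\[
M_2=1+\frac{2t-3t^2}\alpha+\frac{6t^2(1-t)^2M_4-6t^3(1-t)M_3+t^3(3t-2)M_2}{\alpha^2}.
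\]
In the last numerator, the positive coefficients sum to at most $t$, and so do the absolute values of the negative ones. For $t\le2/3$, this follows from $6t(1-t)^2\le8/9$ and $t^2(8-9t)\le2048/2187$. For $t\ge2/3$, it follows from
\[
6t(1-t)^2+t^2(3t-2)\le2(1-t)+(3t-2)\le1,\qquad 6t^2(1-t)\le8/9 .
\]
By (\ref{eq:Mbound}) the numerator is at most $et/2$ in absolute value. With $P_1\le1/3$, this gives
\[
R=B_k(1+D+\Delta),\qquad|\Delta|\le\Delta_0:=e/(6\alpha^2).
\]
Stirling's series gives $0<\log B_k+1/(12\alpha)<1/(360\alpha^3)$. For $\alpha\ge2$ we conclude that
\[
\log R-T\le(1/720+e/6)/\alpha^2<1/(2\alpha^2).
\]
By (i), $\alpha D\in[-1/150,13/75]$, so $|D-\Delta_0|\le0.24/\alpha\le0.12$. Using $\log(1+x)\ge x-0.6x^2$ for $|x|\le0.12$,
\[
\log R-T\ge\log(1+D-\Delta_0)-D\ge-(e/6+0.035)/\alpha^2>-1/(2\alpha^2).
\]
This proves (ii), since $\log(c/\hat c_2)=\log R-T$ and $1/(2\alpha^2)=2/k^2$.

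(iii) Fix $u\in(0,1)$ and take $\rho=k\ell_1+\alpha(1/u-1)\delta_0$, which is a limit of rescaled S1 measures. Then $X$ is a sum of $k$ independent copies of a fixed variable with all moments and an integrable characteristic function. Its standardized cumulants are $\varrho_n=(n-1)!\,u^{n/2}\alpha^{1-n/2}$ for $n\ge3$. The Edgeworth expansion of the density (Feller, 1971, Sec.~XVI.2), evaluated at $0$, gives
\begin{align*}
\log R-T&=-\frac{\varrho_6}{48}+\frac{7\varrho_3\varrho_5}{48}+\frac{\varrho_4^2}{12}-\frac{25\varrho_3^2\varrho_4}{48}+\frac{5\varrho_3^4}{16}+o(k^{-2})\\
&=10u^3(1-u)^2(2u-1)k^{-2}+o(k^{-2}).
\end{align*}
The choices $u=3/4$ and $u=1/3$ give the two assertions.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:unique}]
The two functions are $R(k\ell_w+(1-u)\delta_w)$ and $R(k\ell_w+(1-u)\delta_0)$, where $u=kw^2/2\in(0,1)$ is a monotone reparametrization of $d$ or $v$. By scale invariance, a critical point in $u$ is stationary.

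In the first family, $\beta=w(3-u)$ and $\zeta w=(1+u)/2$. At a critical point, Lemma~\ref{lem:stat}(c) gives
\[
Q(s^2\phi_w)=\beta/(\zeta w^2)-3=(3-5u)/(1+u).
\]
In the second family, $\tau=1-u$ and $\zeta\beta=2u^2$. Equation (\ref{eq:parts}) with $r=s^3$ and Lemma~\ref{lem:stat}(d) give $\tau\la s^4\ra=3-\zeta\beta/\tau$. Hence
\[
Q(s^2)=u(3-5u)/(1-u)^2 .
\]
In both families, the second derivative at a critical point thus has the sign of $3-5u$. Two local minima would both lie in $(0,3/5]$ and would enclose a local maximum with $u<3/5$, which is impossible. Two local maxima are excluded in the same way. Existence was shown in the proof of Theorem~\ref{thm:first}.
\end{proof}

\end{document}
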